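\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Elliptic curves of rank exactly one associated to Pythagorean triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The curves $y^2=x(x-a^2)(x-b^2)$ with $a^2+b^2=c^2$ are the fibres of an elliptic K3 surface, whose Mordell--Weil rank over $\Q$ was shown by Naskr\k{e}cki to be one. We prove unconditionally that at least $H/(\log H)^C$ primitive triples with $c\le H$ give a curve of rank exactly one, all of whose rational points come from sections. The discriminant of the family has two irreducible quadratic factors, so the usual descent would need an open case of Schinzel's hypothesis. We avoid it by studying a large finite configuration of fibres which share their large bad primes, and showing that the descent is sharp on at least one of them.
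\end{abstract}
\maketitle

\section{Introduction}

To a Pythagorean triple $(a,b,c)$ with $ab\ne0$ one attaches the elliptic curve
\begin{equation}\label{eq:family}
E_{(a,b,c)}:\quad y^2=x(x-a^2)(x-b^2).
\end{equation}
It has positive rank over $\Q$ \cite{INK}. These curves are the specializations of
\[
E_T:\quad y^2=x\bigl(x-(T^2-1)^2\bigr)(x-4T^2),
\]
the generic fibre of a non-isotrivial elliptic K3 surface. Naskr\k{e}cki \cite{Na} proved that $E_T(\Q(T))\cong\Z\oplus(\Z/2\Z)^2$, with a generator of the free part that specializes to
\[
Q=\bigl(\tfrac12(a+b-c)^2,\ \tfrac12(a+b)(a+b-c)^2\bigr).
\]
Thus the lower bound $1$ is optimal over the function field. We show that it is optimal over $\Q$ for a set of triples which is only logarithmically sparse. The total number of primitive triples with $c\le H$ has order $H$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all large $H$, at least $H/(\log H)^C$ primitive Pythagorean triples of positive integers with $c\le H$ satisfy $\operatorname{rank}E_{(a,b,c)}(\Q)=1$.
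\end{theorem}

We can also determine the whole group.

\begin{theorem}\label{thm:group}
The triples in Theorem \ref{thm:main} can be chosen so that the specialization map $E_T(\Q(T))\to E_{(a,b,c)}(\Q)$ is an isomorphism. For them,
\[
E_{(a,b,c)}(\Q)=\Z Q\oplus\{O,(0,0),(a^2,0),(b^2,0)\}.
\]
\end{theorem}

Silverman \cite{Si} conjectured that almost every fibre of a family of generic rank $r$ has rank $r$ or $r+1$. For a non-isotrivial family one expects the value $r$ to occur infinitely often, cf.\ \cite{CP}. The known approach, which goes back to \cite{CSS}, makes all the irreducible factors of the discriminant simultaneously prime, up to fixed divisors, and then performs a descent. When these factors are linear, the Green--Tao--Ziegler theorem and its relatives make this unconditional; see Koymans and Pagano \cite{KP} and Zywina \cite{Z1,Z2}. Achenjang and Woo \cite{AW}, building on Green and Sawhney \cite{GS}, allow one definite quadratic factor as well. For \eqref{eq:family}, with $T=m/n$, the factors are
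\[
m,\quad n,\quad m+n,\quad m-n,\quad m^2-2mn-n^2,\quad m^2+2mn-n^2 .
\]
The last two are not known to be simultaneously prime infinitely often. Almost prime values do not suffice by themselves: the root number depends on the parity of the number of prime factors, and the Selmer group depends on the Legendre symbols between them. To our knowledge, Theorem \ref{thm:main} is the first result of its kind for a non-isotrivial family with singular fibres over two points of degree two.

Our proof does not produce simultaneous prime values of the quadratic forms. We construct finitely many M\"obius transformations $\gamma_e$ and consider all the fibres over the points $\gamma_et$ at once. They are the edges of a bipartite graph whose vertices are quadratic forms in $t$, and two fibres meeting at a vertex share the large prime factors of that form. We make all the linear forms prime and all the quadratic forms almost prime. We can then find the distribution of the prime factors at any one vertex, though we know very little about their joint distribution. Auxiliary primes reduce the success of the descent on an edge to one condition at each of its ends, and one of the two conditions involves a label which we may choose freely on every edge. A random labelling forces some edge to succeed.

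Passing the parity barrier by a pigeonhole argument in a finite configuration is an idea familiar from \cite{HB,GGPY}. Our graph resembles the unit distance graphs on spheres of \cite{SV}. The bilinear treatment of a single quadratic form follows \cite{FH,GS,AW}; we need a version which tolerates sieve conditions on many other forms. The deep external inputs are Theorems \ref{thm:leng} and \ref{thm:concat} below.

\section{Notation and preliminaries}\label{sec:descent}

For $v=(m,n)$ put
\[
a=m^2-n^2,\quad b=2mn,\quad f=a-b,\quad g=a+b,
\]
\[
L_1=n,\quad L_2=m,\quad L_3=m-n,\quad L_4=m+n .
\]
Call a primitive vector $v\in\Z^2$ \emph{standard} if $m>-n>0$, if $m\not\equiv n\pmod 2$, and if $2$, $af$, $-bf$ generate $\Q_2^\times/\Q_2^{\times2}$. The vector $(2,-1)$ is standard, since there $af=21$ and $-bf=28$. Up to sign, so is every primitive vector close to $(2:-1)$ in both $\mathbb P^1(\mathbb R)$ and $\mathbb P^1(\Q_2)$.

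Let $v$ be standard. Then $f$, $g$, $ab$ are pairwise coprime and $fg$ is odd. The curve \eqref{eq:family} is $2$-isogenous to
\[
E':\quad y^2=x(x+f^2)(x+g^2),\qquad g^2-f^2=4ab<0 .
\]
We use the descent map $(x,y)\mapsto(d_0,d_1,d_2)=(x,\,x+f^2,\,x+g^2)$ modulo squares. There are rational points with $x=g^2$, $fg$, $-fg$. They have $d_1=2$, $2af$, $-2bf$, respectively. These classes generate a group $G=\langle2,af,-bf\rangle$ of order $8$.

Let $V\subset\Q^\times/\Q^{\times2}$ be generated by $2$, the primes dividing $f$, and the odd primes $p\mid ab$ such that $p\equiv1\pmod4$ or $\operatorname{ord}_p(ab)$ is odd. Legendre symbols, written additively, define a map
\[
\sigma:V\longrightarrow\bigoplus_{q\mid g}\F_2 .
\]

\begin{lemma}\label{lem:local}
Let $(d_0,d_1,d_2)$ lie in the $2$-Selmer group of $E'$. Then $d_1\in\ker\sigma$, and $d_0$ has even valuation at odd primes not dividing $fg$. At primes $p\mid f$ the class $d_2$ is a square. At an odd prime $p\mid ab$ belonging to $V$, the class $d_0$ is a square if $p\equiv1\pmod4$ or if $d_1=1$.
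\end{lemma}

\begin{proof}
The smallest root of the cubic is $-f^2$, so $d_1>0$. Let $p$ be odd, and represent the local class by a point with $y\neq0$. If $x\notin\Z_p$, all $d_i$ are squares, so let $x\in\Z_p$. If a root of the cubic is simple modulo $p$, the corresponding $d_i$ has even valuation. If $p\mid g$, then either $p\mid x$ or $x(x+g^2)$ is a square, and in both cases $d_1$ is a square. The case $p\mid f$ is symmetric.

Let $p\mid ab$ and put $e=\operatorname{ord}_p(x+f^2)$. If $e<\operatorname{ord}_p(ab)$, then $d_1=d_2$ and $d_0=1$. If $e>0$, then $d_0=-1$. This settles $p\equiv1\pmod4$. For $p\equiv3\pmod4$, either $e=0$ and $d_0=1$, or $e\ge\operatorname{ord}_p(ab)$. In the second case the valuations of $x+f^2$ and $x+g^2$ have even sum and minimum $\operatorname{ord}_p(ab)$, so $e\equiv\operatorname{ord}_p(ab)\pmod 2$. Hence $e$ is even when $p\notin V$, and the second case is impossible when $p\in V$ and $d_1=1$.
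\end{proof}

Let $W_f$ and $W_b$ be sets of primes $\equiv1\pmod8$ dividing $f$ and $b$ respectively, and let $W=W_f\cup W_b$. Write $w\in\langle W\rangle\subset V$ as $w=w_fw_b$ accordingly. Define an alternating $\F_2$-valued form on $\langle W\rangle$ by
\begin{equation}\label{eq:form}
(-1)^{\langle w,w'\rangle}=\Bigl(\frac{w_b}{w'_f}\Bigr)\Bigl(\frac{w_f}{w'_b}\Bigr).
\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that $\sigma$ is surjective and that $\ker\sigma=G\oplus Z$, where $Z\subset\langle W\rangle$ is nondegenerate for \eqref{eq:form}. Then the $2$-Selmer group of $E'$ has order $8$, and $E'(\Q)$ has rank one.
\end{proposition}

\begin{proof}
Take a Selmer element. After multiplying it by the classes of our three points, we may assume that $d_1=w\in Z$. By Lemma \ref{lem:local}, $d_0=w_fd$ and $d_2=w_bd$, where $d$ is composed of $-1$, $2$ and primes dividing $g$. Moreover $w_bd$ is a square at the primes of $W_f$, and $w_fd$ is a square at those of $W_b$. For $w'\in Z$, quadratic reciprocity gives
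\[
(-1)^{\langle w,w'\rangle}=\Bigl(\frac d{w'}\Bigr)=\prod_{q\mid d,\ q\mid g}\Bigl(\frac{w'}q\Bigr)=1 .
\]
Hence $w=1$.

The group $E'(\Q_2)/2E'(\Q_2)$ has order $8$, so $d_1$ is injective on it, because $v$ is standard. Therefore $d$ is a square in $\Q_2$. By Lemma \ref{lem:local} it is a square at every odd prime in $V$. Hilbert reciprocity for $(d,x)$, with $x\in V$, now shows that $\prod_{q\mid d}(\frac xq)=1$. Since $\sigma$ is surjective, $d$ has no odd prime factor, and so $d=1$. Thus the Selmer group is generated by the three points.
\end{proof}

\section{Configurations of fibres}\label{sec:config}

From now on $k$ is a sufficiently large integer, and
\[
j=\lceil(\log k)^2\rceil,\qquad r=\lceil k^{0.7}\rceil .
\]
Given a family $(\gamma_e)_{e\in\cE}$ in $\mathrm{PGL}_2$, let $U$ and $U'$ be the sets of forms $f\circ\gamma_e$ and $g\circ\gamma_e$, taken up to scalars. We regard $e$ as an edge joining $f\circ\gamma_e$ to $g\circ\gamma_e$.

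\begin{proposition}\label{prop:config}
There is a nonempty family $(\gamma_e)_{e\in\cE}$ in $\mathrm{PGL}_2(\Q(s))$ such that:
\begin{enumerate}
\item every $\gamma_e$ specializes to the identity at $s=0$ and at $s=\infty$;
\item the graph has no multiple edges, every $u\in U$ has degree $j$, and $|U'|\le2|\cE|/r$;
\item the forms $L_1\circ\gamma_e$ are pairwise non-proportional;
\item $8|\cE|\le\exp(k^{0.9})$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the coordinate $\zeta=m/n-1$, the zeros of $f$, $g$, $L_1$ are $\pm\sqrt2$, $-2\pm\sqrt2$, $\infty$. Put
\[
C_w=\frac{w+w^{-1}}2,\qquad S_w=\frac{w-w^{-1}}{2\sqrt2},\qquad A_w(\zeta)=\frac{C_w\zeta+2S_w}{S_w\zeta+C_w}.
\]
Then $A_w$ fixes $\pm\sqrt2$, and $A_w(-2\pm\sqrt2)=(P(w)\pm\sqrt2)/R(w)$, where
\begin{align*}
R(w)&=C_w^2-4C_wS_w+2S_w^2=\tfrac12\bigl((1-\sqrt2)w^2+(1+\sqrt2)w^{-2}\bigr),\\
P(w)&=-2C_w^2+4C_wS_w-4S_w^2=\tfrac12\bigl((\sqrt2-2)w^2-(\sqrt2+2)w^{-2}\bigr).
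\end{align*}
Let $\lambda,\mu$ be indeterminates and put $w_i=\mu\lambda^i$. For the $r^j$ integer tuples $I=(i_1,\dots,i_j)$ with $(l-1)r<i_l\le lr$, put
\[
R_I=\prod_{l}R(w_{i_l}),\qquad R_{I,l}=R_I/R(w_{i_l}),\qquad P_{I,l}=R_{I,l}\,P(w_{i_l}).
\]
Let $\mathcal T_h$ be the set of sums of exactly $h$ of the Laurent polynomials $P_{I,l}$, with repetitions allowed. Altogether the $P_{I,l}$ involve $O(rj^3)$ monomials. The coefficients of $2^jP_{I,l}$ lie in $\Z[\sqrt2]$, and their conjugates are bounded by $4^j$. Hence $|\mathcal T_h|\le\exp(O(rj^4))\le\exp(k^{0.8})$ for $h\le k$. So we can fix $h<k$ with $|\mathcal T_{h+1}|\le2|\mathcal T_h|$.

Let $\cE$ be the set of triples $e=(I,\tau,l)$ with $\tau\in\mathcal T_h$ and $1\le l\le j$. Then (4) holds. Put $\phi_e(\zeta)=R_IA_{w_{i_l}}(\zeta)+\tau$, so that
\[
\phi_e(\pm\sqrt2)=\tau\pm R_I\sqrt2,\qquad \phi_e(-2\pm\sqrt2)=\tau+P_{I,l}\pm R_{I,l}\sqrt2 .
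\]
The first pair of points depends only on $(I,\tau)$ and determines it. Given $(I,\tau)$, the second pair determines $l$. The second pair takes at most $jr^{j-1}|\mathcal T_{h+1}|\le2|\cE|/r$ values.

Write $i=i_l$. The function $\phi_e(\infty)=\tau+R_IC_{w_i}/S_{w_i}$ has its poles in $(\mathbb C^\times)^2$ along $\mu\lambda^i=\pm1$. It therefore determines $i$, hence $l$, and also the restriction $\prod_{l'}R(\lambda^{i_{l'}-i})$ of $R_I$ to $\mu=\lambda^{-i}$. We have $R(1)=1$, and for $d\ne0$ the zeros of $R(\lambda^d)$ lie on the circle $|\lambda|=(1+\sqrt2)^{1/(2d)}$. So $\phi_e(\infty)$ determines $I$, and then $e$.

Specialize $\mu$ to an element of norm one in $\Q(\sqrt2)$, avoiding the finitely many values at which $R(\mu)=0$ or two distinct functions above become equal. At $\lambda=1$ all the $\phi_e$ equal one invertible map $\phi_0$. Finally put
\[
\lambda=\Bigl(\frac{1+s\sqrt2}{1-s\sqrt2}\Bigr)^2,\qquad\gamma_e=\phi_e^{-1}\circ\phi_0 .
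\]
Each $w_i$ has norm one over $\Q(s)$, so $\gamma_e$ is defined over $\Q(s)$. Property (1) holds because $\lambda=1$ at $s=0,\infty$. The zeros of $F\circ\gamma_e$ are the images under $\phi_0^{-1}\phi_e$ of the zeros of $F$, which gives (2) and (3).
\end{proof}

By (1), two forms $F\circ\gamma_e$ and $F'\circ\gamma_{e'}$ with different $F,F'\in\{f,g,L_1,\dots,L_4\}$ are never proportional. For $A\subset U$ and $A'\subset U'$, let $e(A,A')$ be the number of edges between $A$ and $A'$.

\begin{lemma}\label{lem:labels}
Let $\mathcal L$ be a finite nonempty set, and let $k$ be large in terms of $|\mathcal L|$. The edges can be labelled by elements of $\mathcal L$ so that the following holds. If
\begin{equation}\label{eq:dense}
20\,e(A,A')\ge j|A|+k^{-0.6}|\cE|
\end{equation}
and $\iota:A\to\mathcal L$ is any function, then some edge from a vertex $u\in A$ to $A'$ has label $\iota(u)$.
\end{lemma}

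\begin{proof}
Choose the labels uniformly and independently, and put $c=1/(20|\mathcal L|)$. A given triple $(A,A',\iota)$ fails with probability at most $\exp(-cj|A|-ck^{-0.6}|\cE|)$. The sum over all triples is at most
\[
2^{|U'|}\bigl(1+|\mathcal L|\exp(-cj)\bigr)^{|U|}\exp(-ck^{-0.6}|\cE|)\le\exp\bigl((2k^{-0.7}+k^{-1}-ck^{-0.6})|\cE|\bigr)<1.\qedhere
\]
\end{proof}

\section{Prime factors of quadratic forms}\label{sec:analytic}

\begin{definition}
A \emph{system} consists of a residue class $t_0+M\Z^2$, a compact convex set $\cB\subset\mathbb R^2$ with nonempty interior, at least two linear forms $\ell_i$, and some irreducible quadratic forms $q_i$ which split over $\Q(\sqrt2)$. We require that:
\begin{enumerate}
\item the forms have coefficients in $\Z[1/M]$, are positive on $\cB$, and take integer values prime to $M$ on $t_0+M\Z^2$;
\item their product has degree $N\le\exp(k^{0.9})$, and its discriminant is a unit in $\Z[1/M]$;
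\item every prime below $\exp(e^k)$ divides $M$.
\end{enumerate}
\end{definition}

Let $0<\delta<10^{-3}$ be a small absolute constant, chosen before $k$. Put
\[
z=X^{\delta e^{-k}},\qquad\theta=\exp(-e^k/2),
\]
and let $X\to\infty$ through the values for which $z$ is a power of $2$. An integer is \emph{rough} if it has no prime factor below $z$. Let $\Omega$ be the set of $t\in X\cB\cap(t_0+M\Z^2)$ for which all $\ell_i(t)$ are prime and all $q_i(t)$ are rough. Let $\PP$ be the uniform measure on $\Omega$. We say that $q_i$ is \emph{matched} at $t$ if $q_i(t)$ has exactly $k$ distinct prime factors below $X^\delta$, and their product is at most $X^{1/40}$.

In this section $X$ is large in terms of the system. Constants in $\ll$ and $\asymp$ may depend on the system, while those in $O(\cdot)$ are absolute.

\begin{proposition}\label{prop:analytic}
For every system the following hold.
\begin{enumerate}
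\item $|\Omega|\gg X^2(\log X)^{-N}$.
\item There is $\rho\ge1/(3\sqrt k)$ such that each $q_i$ is matched with probability between $(1-10^{-5})\rho$ and $(1+10^{-5})\rho$. Two different forms are both matched with probability at most $(1+10^{-5})\rho^2$.
\item Fix $i$ and write $q_i(t)=p_1\cdots p_h$ with primes $p_1\le\dots\le p_h$. These primes are distinct with probability $1-O(1/k)$, and $h$ is odd with probability at least $0.49$. Let $\Pi$ be a set of odd primes dividing $M$, and let $c_l\in\F_2^\Pi$ be the vector of symbols $(\frac{p_l}{p})$, $p\in\Pi$. Up to an error $O(1/k)$ in total variation, $c_1,\dots,c_{h-1}$ are independent and uniform, conditionally on $h$ and on whether $q_i$ is matched.
\end{enumerate}
\end{proposition}

We use two classical tools. The first is the fundamental lemma of the sieve, which in dimension $\kappa$ and at level $z^u$, $u\ge9\kappa+1$, has relative error $O(e^{9\kappa-u})$ for the densities occurring here \cite[Chapter 6]{FI}. The second is the prime number theorem of Hecke and Mitsui for prime elements of $\cO=\Z[\sqrt2]$ in regions and residue classes \cite{Mi}.

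We also need two results on Gowers norms. Let $\Lambda'(x)=\log x$ for prime $x$, and $\Lambda'(x)=0$ otherwise. Let $\Lambda^\sharp(x)=\prod_{p\le z_0}\frac p{p-1}1_{p\nmid x}$, where $z_0=\exp((\log X)^{1/10})$.

\begin{theorem}[Leng]\label{thm:leng}
For all $n$ and $A$ we have $\|\Lambda'-\Lambda^\sharp\|_{U^n[X]}\ll_{n,A}(\log X)^{-A}$.
\end{theorem}

This is \cite[Theorem 6]{Le} combined with \cite[Theorem 2.5]{TT} and Siegel's theorem; it is used in this form in \cite{GS}. Next, for $F:\Z\to[-1,1]$ supported in $[1,X]$ and symmetric probability measures $\mu_1,\dots,\mu_n$ on $\Z\cap[-X,X]$, put
\[
\Box(F;\mu_1,\dots,\mu_n)=\frac1X\sum_x\EE\prod_{\omega\in\{0,1\}^n}F(x+h_1^{\omega_1}+\dots+h_n^{\omega_n}),
\]
where $h_l^0,h_l^1$ are independent with law $\mu_l$. Every term of the sum over $x$ is nonnegative.

\begin{theorem}[Concatenation; {\cite[\S6]{KKL}, \cite[\S5]{GS}}]\label{thm:concat}
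For every $n$ there are $n'$ and $C_n$ with the following property. If $\mathcal I$ is a finite set and $\EE_{i\in\mathcal I}\Box(F;\mu_{i,1},\dots,\mu_{i,n})\ge\eta$, then
\[
\EE_{i_1,\dots,i_{n'}\in\mathcal I}\ \Box\bigl(F;(\mu_{i_\alpha,l}*\mu_{i_\beta,l})_{\alpha<\beta\le n',\ l\le n}\bigr)\gg_n\eta^{C_n}.
\]
\end{theorem}

We apply both theorems, and define $\Lambda^\sharp$, with a fixed multiple of $X$ in place of $X$.

\subsection*{Level of distribution}
Identify $\Z^2$ with $\cO$. We treat two settings together.
\begin{itemize}
\item[(I)] $B=\beta=\beta'=1$, and $\psi_1,\dots,\psi_n$ are the forms $\ell_i(y)$.
\item[(II)] $z^{1/2}\le B\le X^{1/20}$, and $\beta,\beta'$ are independent uniformly random primitive vectors of length $\asymp B$. The list $\psi_1,\dots,\psi_n$ consists of the forms $\ell_i(\beta y)$, or of these together with the forms $\ell_i(\beta'y)$.
\end{itemize}
Put $Y=X/B$. A \emph{range} is the intersection of a class modulo $M$, on which the $\psi_i$ are integers prime to $M$, with a convex set $\mathcal R$ on which $|y|\ll Y$ and $\psi_i\asymp X$. A lattice $\Gamma\subset\Z^2$ of squarefree index $d$ prime to $M$ is \emph{admissible} if no $\psi_i$ vanishes on $\Gamma$ modulo a prime dividing $d$. Let $\mathrm{Er}(d)$ be the supremum of
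\[
\Bigl|\sum_y\Bigl(\prod_i\Lambda'(\psi_i(y))-\prod_i\Lambda^\sharp(\psi_i(y))\Bigr)\Bigr|,
\]
where $y$ runs over the intersection of a range with an admissible lattice of index $d$. Put $\mathrm{Er}(d)=0$ if there is no such lattice.

\begin{lemma}\label{lem:level}
For every $A$ we have $\EE_{\beta,\beta'}\sum_{d\le X^{1/5}}\mathrm{Er}(d)\ll_AY^2(\log X)^{-A}$.
\end{lemma}

\begin{proof}
Take $d$ uniformly at random in $[D,2D)$, and let $\eta$ be a large negative power of $\log X$. After telescoping and renumbering, it suffices to treat sums
\[
S=\sum_yF(\psi_1(y))\prod_{i\ge2}F_i(\psi_i(y)),
\]
where all functions are bounded by $1$, and $F$ is a constant multiple of $(\Lambda'-\Lambda^\sharp)/\log X$ cut off at a multiple of $X$. The trivial bound is $S\ll Y^2/D$, and we must save any power of $\log X$ on average.

Rotate the coefficient vector of $\psi_i$ by a right angle, and multiply it by $d$ and a fixed power of $M$. This gives $e_i\in Md\Z^2$ with $\psi_i(e_i)=0$. For $i\ge2$ we have
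\[
a_i:=\psi_1(e_i)=d\,P_i(\beta,\beta'),
\]
where $P_i$ is a nonzero constant in setting (I), and a fixed nonzero integral quadratic form in four variables in setting (II). Put $H=\eta X/(DB^2)$, so that $H\ge|a_i|$. Translating $y$ by $\sum_{i\ge2}h_ie_i$ with $|h_i|\le H$ changes $S$ by $\ll\eta Y^2/D$. We average over the $h_i$, and remove $F_i$ by Cauchy--Schwarz, since that factor does not depend on $h_i$. The lattice is admissible and $\beta,\beta'$ are primitive, so $\psi_1$ takes each value $\ll Y/(DB)$ times. H\"older's inequality gives
\[
|S|\ll\frac{Y^2}D\Bigl(\eta+\Box(F;\mu_2,\dots,\mu_n)^{1/2^{n-1}}\Bigr),
\]
where $\mu_i$ is the law of $a_ih$ for a uniform integer $|h|\le H$.

By Theorem \ref{thm:concat}, it remains to bound the mean of a box average in which each measure is the law of $ah+a'h'$. Here $a$ and $a'$ are independent copies of one of the $a_i$. We have $|a|,|a'|\ge\eta DB^2$ outside an event of probability $\ll\eta^{1/2}$. If $\gcd(a,a')>1/\eta$, then some divisor $m>\eta^{-1/2}$ of $a'$ divides $d$ or $P_i$. In setting (II), counting roots of a quadratic congruence shows that $m\mid P_i$ with probability $\ll m^{-1/3}+B^{-1/3}$. The mean of $\tau(a')$ over $a'\ne0$ is at most a fixed power $(\log X)^{C_1}$, by the divisor bound for polynomial values. So the two exceptional events have probability $\ll\eta^{1/6}(\log X)^{C_1}$.

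Outside these events, every atom of the law of $ah+a'h'$ is $\ll\gcd(a,a')/(|a|H)\le\eta^{-3}/X$. If $n''$ measures satisfy this bound, Cauchy--Schwarz bounds their box average by a constant times $\eta^{-3n''}\|F\|_{U^{n''+1}}^{2^{n''}}$. This is smaller than every power of $1/\log X$, by Theorem \ref{thm:leng}.
\end{proof}

Let $\xi$ be the multiplicative function on squarefree integers with $\xi(p)=2/p$ for $p\equiv\pm1\pmod8$ and $\xi(p)=0$ otherwise. Put $\mathcal V=\prod_{p<z,\ p\nmid M}(1-\xi(p))$.

\begin{lemma}\label{lem:sieve}
Let $\psi_1,\dots,\psi_n$ be as above, or let $n=0$. Take $n'$ forms among $q_i(\beta y)$, $q_i(\beta'y)$, $|\Nm y|$ which are integers prime to $M$ on a given range. Suppose that the product of all $n+n'$ forms has discriminant $\Delta\ne0$. Then the sum of $\prod_i\Lambda'(\psi_i(y))$, over the $y$ in the range at which the $n'$ quadratic forms are rough, is at most
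\[
(1+O(\theta))\,\frac{\operatorname{vol}\mathcal R}{M^2}\Bigl(\frac M{\varphi(M)}\Bigr)^n\mathcal V^{n'}\,\mathfrak S+\mathrm{Er},\qquad
\mathfrak S=\prod_{p\mid\Delta,\ p\nmid M,\ p<z}\Bigl(1+\frac{O(N)}p\Bigr).
\]
Here $\EE_{\beta,\beta'}\sup|\mathrm{Er}|\ll_AY^2(\log X)^{-A}$, the supremum being over ranges. Equality holds if the product defining $\mathfrak S$ is empty.
\end{lemma}

\begin{proof}
For $n=0$ this is the fundamental lemma. Otherwise sift by the primes $p<z$ with $p\nmid M\Delta$. Since $\psi_1(y)$ is a large prime, $y\not\equiv0\pmod p$. So $p$ divides one of the quadratic values exactly when $y$ lies on one of their zero lines modulo $p$, and it lies on at most one. Choosing a zero line for each $p\mid d$ gives an admissible lattice, and there are at most $(2N)^{\omega(d)}$ choices.

On these lattices we replace $\Lambda'$ by $\Lambda^\sharp$ using Lemma \ref{lem:level}. The factor $(2N)^{\omega(d)}$ is removed by Cauchy--Schwarz and the trivial bound. The fundamental lemma at level $X^{1/10}$ evaluates the resulting sums, saving any power of $\log X$. The main term is
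\[
\frac{\operatorname{vol}\mathcal R}{M^2}\,\mathfrak S_0\prod_{p\mid d}h(p),
\]
where $\mathfrak S_0$ is the product over $p\le z_0$ of the local densities of the $\psi_i$. Here $h(p)=1/(p+1-n)$ for $p\le z_0$ and $h(p)=1/p$ otherwise.

Now apply the fundamental lemma in dimension $O(N)$ at level $X^{1/100}\ge z^{10e^k}$. Its relative error is $O(\theta)$. The combined local factor at $p\nmid M\Delta$ is $(1-\xi(p))^{n'}(1+O(N^2/p^2))$, and $\sum_{p\nmid M}N^2/p^2\le\theta$. At the remaining $p\nmid M$ the local factor is $1+O(N/p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:analytic}(1) and (2)]
Part (1) is Lemma \ref{lem:sieve} in setting (I). The same proof applies inside a further lattice of index at most $X^{1/10}$, cut out by zero lines of the $q_i$ modulo primes $\ge z$. Thus for $i\ne i'$ and rough squarefree $dd'\le X^{1/10}$,
\begin{equation}\label{eq:typeI}
\PP\bigl(d\mid q_i(t),\ d'\mid q_{i'}(t)\bigr)=(1+O(\theta))\,\xi(dd')+r(d,d'),
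\end{equation}
where $\sum\tau(dd')^A|r(d,d')|=o(1)$ for every $A$.

We have $\sum_{z\le p<X^\delta}\xi(p)=k+o(1)$. Let $\mathcal D$ be the set of $d\le X^{1/40}$ which are products of $k$ distinct primes in $[z,X^\delta)$, and put $\rho=e^{-k}\sum_{d\in\mathcal D}\xi(d)$. Without the bound on $d$, the sum would be $k^k/k!+o(1)$, and the $\xi$-weighted mean of $\log d/\log X$ would be less than $\delta$. By Markov's inequality and Stirling's formula, $\rho\ge1/(3\sqrt k)$.

For each $d\in\mathcal D$, sift the $t$ with $d\mid q_i(t)$ by the other primes in $[z,X^\delta)$, at level $X^{1/20}$. Do the same for $q_iq_{i'}$ and each coprime pair $d,d'\in\mathcal D$; other pairs do not occur. The main terms add up to $\rho$ and $\rho^2$ respectively, with relative error $O(e^{-1/(20\delta)})$. The errors in \eqref{eq:typeI} contribute $O(\theta e^{5k})+o(1)$ in total. Part (2) follows on fixing $\delta$ small enough.
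\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:analytic}(3)]
Let $i=1$. The assertion is preserved under mixtures of measures, so we may split the residue class modulo a power of $M$. The ring $\cO$ is principal. After such a splitting and a change of variables in $\mathrm{GL}_2(\Z[1/M])$, we may therefore assume that $t\in\cO$ and $q_1(t)=|\Nm t|$.

Let $\Omega_0$ be the set of all $t\in X\cB\cap(t_0+M\cO)$ with $q_1(t)$ rough, and let $\PP_0$ be its uniform measure. We first prove (3) for $\PP_0$. Fix prime elements $\pi_1,\dots,\pi_{h-1}$ of norms $\pm p_1,\dots,\pm p_{h-1}$, and put $D=p_1\cdots p_{h-1}$. By the prime number theorem in $\cO$, the number of prime elements $\pi_h$ with $\pi_1\cdots\pi_h\in X\cB\cap(t_0+M\cO)$ is asymptotic to
\[
\frac{c_0X^2}{D\log(X^2/D)},
\]
uniformly for $X^2/D\gg z$. The constant $c_0$ depends only on the system. Each prime $p\equiv\pm1\pmod8$ lies below two prime ideals, and these primes are equidistributed modulo any odd integer. Hence the $c_l$ have the asserted law in the limit. Also $(\log p_l/\log X)_l$ has the same limit law as for a random rough integer of size $X^2$. For such an integer, the limiting probability that $h$ is odd tends to $1/2$ as $k\to\infty$ \cite{Al}.

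Call an event \emph{elementary} if it depends only on the multiset of pairs $(\lfloor\log_2p_l\rfloor,\ p_l\bmod M)$. For each $h>1$ the limit law has a density. So the event that $q_1$ is matched lies between two elementary events whose $\PP_0$-probabilities differ by $o(1)$. Let $\mathcal G_0$ be the elementary event that $p_1<z^k$ and the numbers $\lfloor\log_2p_l\rfloor$ are distinct. By the sieve, $\PP_0(\mathcal G_0)=1-O(1/k)$. It now suffices to prove that
\begin{equation}\label{eq:compare}
\PP(\mathcal G)=\PP_0(\mathcal G)+O(\theta^{1/2}\log k)
\end{equation}
for all elementary $\mathcal G\subset\mathcal G_0$. The case $\mathcal G=\mathcal G_0$ then controls the complement of $\mathcal G_0$.

Let $\mathbf w(t)=\prod_i\Lambda'(\ell_i(t))$ if all $q_i(t)$ with $i\ge2$ are rough, and $\mathbf w(t)=0$ otherwise. With $N_1$ linear and $N_2$ quadratic forms in the system, put $\bar w=(M/\varphi(M))^{N_1}\mathcal V^{N_2-1}$. By Lemma \ref{lem:sieve}, the mean of $\mathbf w$ on $\Omega_0$ is $(1+O(\theta))\bar w$.

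Choose generators $\pi$, in a fundamental cone for the units, of the prime ideals of degree one with norm in $[z,z^k)$. Partition them into cells $\mathcal C$ by their class modulo $M$, their angle and their norm. We make $\lfloor\log_2|\Nm\pi|\rfloor$ constant on each cell. We take cells of a fixed relative size, so small that the sets $X\cB/\pi$, $\pi\in\mathcal C$, lie in one convex set of at most twice the area of any of them. If $B^2$ is the least value of $|\Nm\pi|$ on $\mathcal C$, then $|\mathcal C|\asymp B^2/\log B$.

Every $t\in\mathcal G$ is uniquely $\pi y$ with $|\Nm\pi|=p_1$. Consequently
\[
\sum_{t\in\mathcal G}(\mathbf w(t)-\bar w)=\sum_{\mathcal C}\sum_y\chi_{\mathcal C}(y)\,S_{\mathcal C}(y),\qquad
S_{\mathcal C}(y)=\sum_{\pi\in\mathcal C,\ \pi y\in\Omega_0}(\mathbf w(\pi y)-\bar w),
\]
where $\chi_{\mathcal C}$ takes the values $0$ and $1$. Only $O(|\Omega_0|/B^2)$ values of $y$ contribute for each cell. We claim that
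\begin{equation}\label{eq:variance}
\sum_yS_{\mathcal C}(y)^2=O\bigl(\theta\,\bar w^2|\mathcal C|^2|\Omega_0|/B^2\bigr).
\end{equation}
Since $\sum_{\mathcal C}|\mathcal C|/B^2=O(\log k)$, Cauchy--Schwarz and \eqref{eq:variance} give \eqref{eq:compare}.

To prove \eqref{eq:variance}, expand the square and fix $\pi,\pi'\in\mathcal C$. Then $y$ runs over a range with $\mathcal R=X\cB/\pi\cap X\cB/\pi'$, subject to $\Nm y$ being rough. Apply Lemma \ref{lem:sieve} to the sums of
\[
\bar w^2,\qquad\bar w\,\mathbf w(\pi y),\qquad\bar w\,\mathbf w(\pi'y),\qquad\mathbf w(\pi y)\mathbf w(\pi'y).
\]
The errors $\mathrm{Er}$ are negligible on average, as $|\mathcal C|\gg B^2/\log X$. The first three sums have one and the same main term. The fourth is bounded above by that main term times $\mathfrak S$. So we need only show that $\mathfrak S$ has mean $1+O(\theta)$.

The discriminant in the fourth sum is a polynomial $\Delta(\pi,\pi')$ of degree $O(N^2)$. It is nonzero modulo every $p\nmid M$. Indeed, multiplication by $\pi$ acts on $\mathbb P^1(\overline{\F}_p)$ as a torus whose only fixed points are the zeros of $\Nm$, so a general pair separates all the zeros. In particular, pairs with $\Delta=0$ are negligible. Expand $\mathfrak S-1$ as a sum of $O(N)^{\omega(m)}/m$ over squarefree $m>1$ which divide $\Delta$ and are prime to $M$. For large $A$, the terms with $m>(\log X)^A$ contribute $o(1)$ on average, by the divisor bound for polynomial values. For $m\le(\log X)^A$, Mitsui's theorem shows that $m\mid\Delta$ for a proportion at most $O(N^2)^{\omega(m)}/m$ of the pairs. These terms contribute $O(\sum_{p\nmid M}N^3/p^2)=O(\theta)$.
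\end{proof}

\section{Computing ranks by congruences}\label{sec:design}

Put $\nu=\lceil3/\delta\rceil+41$, and let $\mathcal L$ be the set of subsets of $\{1,\dots,\nu\}$. Fix a large $k$, a configuration from Proposition \ref{prop:config}, and a labelling from Lemma \ref{lem:labels}. We now choose $s$ and a residue class for $t$. The aim is to make Proposition \ref{prop:criterion} insensitive to the symbols between the large primes dividing $f$ and those dividing $g$.

\subsection*{Step 1: the parameter and the shared primes}
Represent $\gamma_e$ by a matrix over $\Z[s]$ whose value at $s=0$ is a nonzero scalar. Put $D(s)=\prod_e\det\gamma_e(s)$. For an integer $s$, let $J$ be the set of primes which are at most $8|\cE|$ or divide $D(0)D(s)$. By Brun's sieve there is a constant $C_0$ such that, for every positive integer $\mathfrak m$, infinitely many positive multiples $s$ of $\mathfrak m$ have $|J|\le C_0$. The constant does not depend on $\mathfrak m$, since a prime dividing both $\mathfrak m$ and $D(s)$ divides $D(0)$.

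Call a prime $p>8|\cE|$ with $p\nmid D(0)$ \emph{eligible} if $p\equiv1\pmod8$ and $1+\sqrt2$ is a non-residue modulo $p$. Fix a square root of $2$ modulo each such prime. Eligibility is a splitting condition in a field ramified only at $2$. By Chebotarev's theorem, eligible primes exist with any prescribed Legendre symbols at finitely many odd primes.

Let $n_W\ge3e^k/\delta+20$ be odd, and put $n_K=k+\nu-20$ and $C_2=2^{C_0+1}$. Choose $C_2(n_W+n_K)$ disjoint blocks of $C_2+1$ eligible primes, such that two distinct primes satisfy $(\frac p{p'})=-1$ exactly when they lie in the same block. Choose a large $s$ with $|J|\le C_0$, divisible by all these primes and by a high power of $2$. We avoid the finitely many $s$ at which $D(s)=0$ or new proportionalities appear among our forms.

Colour each prime $p$ in the blocks by the symbols $(\frac xp)$ for $x\in J\cup\{\sqrt2\}$. Each block contains two primes of the same colour, and one colour occurs in this way in $n_W+n_K$ blocks. From $n_W$ of these pairs put one prime in $W_f$ and the other in $W_b$. From each of the other $n_K$ pairs put one prime in a set $K$.

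The form \eqref{eq:form} is then nondegenerate on $\langle W\rangle$, and all symbols between $K$ and $W$ are trivial. Let $\mathbf 1$ be the product of all primes in $W$. Then $W^+=\mathbf 1^\perp$ is the group of products of evenly many primes of $W$.

\subsection*{Step 2: the first local conditions}
For each prime $p$ in a finite set we shall choose a primitive vector $t_p\in\Z_p^2$ at which none of the forms $f\circ\gamma_e$, $g\circ\gamma_e$, $L_i\circ\gamma_e$ is zero. We then require $t$ to be sufficiently close to $t_p$. Take $t_2=(2,-1)$, take $t_p$ arbitrary for odd $p\in J$, and take
\[
t_p\equiv(1+\sqrt2,1)\ \ (p\in W_f),\qquad t_p\equiv(1,0)\ \ (p\in W_b),\qquad t_p\equiv(\sqrt2-1,1)\ \ (p\in K)
\]
modulo $p$. These are zeros of $f$, $L_1$ and $g$ modulo $p$. Let $\cB$ be a small disc about $(2,-1)$.

Each $\gamma_e$ is close to the identity over $\mathbb R$ and over $\Q_2$. So there are integers $c_e$, composed of $-1$ and primes in $J$, such that $v_e=\gamma_et/c_e$ is standard for all primitive $t\in X\cB$ satisfying these conditions. Since the primes in $K\cup W$ divide $s$, we have
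\begin{equation}\label{eq:scalar}
v_e\equiv\lambda_et_p\pmod p\qquad(p\in K\cup W),
\end{equation}
where $\lambda_e\in\Q^\times$ is a $J$-unit independent of $p$.

The conditions already determine which primes of $J$ belong to the group $V$ of $v_e$. Let $V_e$ be the $\F_2$-vector space, written multiplicatively, with the following basis: the odd primes of $J$ in $V$, the primes of $W$, and the three symbols $f,L_2,L_4$. An element $x\in V_e$ can be evaluated at $v_e$.

\subsection*{Step 3: primes attached to the vertices of $U'$}
For each edge $e$ and each $x\in V_e\setminus W^+$, we choose a new prime $q$ and a vector $t_q$ such that
\[
q\mid g(v_e),\qquad\Bigl(\frac{x(v_e)}q\Bigr)=-1,\qquad\Bigl(\frac wq\Bigr)=1\quad(w\in W^+).
\]
To do so, take $v_e\equiv\lambda(\sqrt2-1,1)$ modulo a prime of degree one of the field $\mathbb K=\Q(\sqrt2,\sqrt{W^+})$. If $x$ has odd degree in $v$, a suitable $\lambda$ works. Otherwise, by Chebotarev's theorem, it suffices that $x(\sqrt2-1,1)$ is not a square in $\mathbb K$. This is clear if $x$ is a constant. If not, $x$ is a constant times $f$, $L_2L_4$ or $fL_2L_4$. The norm of $x(\sqrt2-1,1)$ from $\Q(\sqrt2)$ is then $-1$, $2$ or $-2$ modulo squares. So no rational multiple of it is a square in $\Q(\sqrt2)$, and Kummer theory applies.

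Here and in Step 4 we take the new primes so large that non-proportional forms have no common zero modulo them. Thus $q$ divides the form of one vertex $u'$ and no other form. Let $\cP(u')$ be the set of all these primes for that vertex.

For an edge $e$ ending at $u'$, let $\Sigma_e$ be the union of $K$, $\cP(u')$ and the set of primes of $J$ dividing $g(v_e)$. Let $\sigma_e$ be the map given by the Legendre symbols at $\Sigma_e$. On $V_e$ it is determined by the conditions imposed so far. Let $Y_e\subset\F_2^{\Sigma_e}$ be the subspace of vectors which are constant on $K$. Then
\begin{equation}\label{eq:Ve}
\sigma_e(V_e)\subset Y_e,\qquad\ker(\sigma_e|_{V_e})=W^+ .
\end{equation}
The inclusion follows from \eqref{eq:scalar}, because all primes of $K$ have the same colour and $\sqrt2-1$ is a non-residue modulo each of them. The kernel contains $W^+$ because all primes of $W$ have the same colour. It contains nothing else, by the choice of $\cP(u')$.

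\subsection*{Step 4: primes attached to the edges}
The quotient $\overline K=\F_2^{\Sigma_e}/Y_e$ is $\F_2^K$ modulo constant vectors, so it does not depend on $e$. Fix a basis $\varepsilon_1,\dots,\varepsilon_{k+\nu-21}$ of $\overline K$. By Dirichlet's theorem, choose a set $\cP(e)$ of new primes $p\equiv1\pmod4$ whose vectors $\sigma_e(p)$ consist of
\begin{itemize}
\item a basis of a complement to $\sigma_e(V_e)$ in $Y_e$, and
\item one lift of $\varepsilon_i$ for each $i$ in the label of $e$.
\end{itemize}
For $p\in\cP(e)$ impose $p\mid L_1(v_e)$. By Proposition \ref{prop:config}(3), this affects no other edge.

\subsection*{Step 5: the system}
Keep one form from each proportionality class. Consider every unused prime which is below $\exp(e^k)$ or divides the discriminant of their product. At such a prime choose $t_p$ so that no form vanishes modulo $p$; this is possible because $p>8|\cE|$. Let $M$ be a high power of the product of all primes used. Our conditions define a class $t_0+M\Z^2$, on which each form has constant valuation at each $p\mid M$. Dividing the forms by these fixed factors and by their signs on $\cB$, we obtain a system. Write $q_u$ and $q_{u'}$ for its quadratic forms.

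\begin{definition}
Let $t\in\Omega$.

A vertex $u\in U$ \emph{accepts} a label $\Theta\in\mathcal L$ if $q_u(t)=p_1\cdots p_h$ with $p_1<\dots<p_h$, and the symbol vectors of $p_1,\dots,p_{h-1}$ at $K$, together with the $\varepsilon_i$ for $i\in\Theta$, form a basis of $\overline K$.

A vertex $u'\in U'$ is \emph{good} if $q_{u'}(t)=p'_1\cdots p'_{h'}$ with $p'_1<\dots<p'_{h'}$, and the Gram matrix of $\mathbf 1,c_1,\dots,c_{h'}$ is invertible. Here $c_l\in\langle W\rangle$ is defined by $(-1)^{\langle c_l,w\rangle}=(\frac w{p'_l})$.
\end{definition}

\begin{proposition}\label{prop:edge}
Let $t\in\Omega$, and let $e$ join $u$ to $u'$. If $u$ accepts the label of $e$ and $u'$ is good, then $v_e$ satisfies the hypotheses of Proposition \ref{prop:criterion}.
\end{proposition}

\begin{proof}
Since $q_u(t)$ is squarefree, $t$ is primitive, so $v_e$ is standard. The generators of $V$ which do not divide $M$ are $p_1,\dots,p_h$ and one prime dividing each $L_i(v_e)$. In the basis of $V$, replace $p_h$ by $f$. Then replace the large primes dividing $L_2,L_4,L_3,L_1$ by $L_2,L_4,af,-bf$. This gives
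\[
V=G\oplus V_e\oplus\langle\cP(e)\rangle\oplus\langle p_1,\dots,p_{h-1}\rangle .
\]
We have $G\subset\ker\sigma$ by Lemma \ref{lem:local}. By \eqref{eq:Ve}, the space $V_e/W^+$ together with the first part of $\cP(e)$ maps isomorphically onto $Y_e$. Since $u$ accepts the label, the second part of $\cP(e)$ together with $p_1,\dots,p_{h-1}$ maps to a basis of $\overline K$. Hence $\sigma_e$ is surjective on $V$, with kernel $G\oplus W^+$.

The remaining primes dividing $g$ are $p'_1,\dots,p'_{h'}$. The vectors $\mathbf 1,c_1,\dots,c_{h'}$ are independent, so the symbols at these primes map $W^+$ onto $\F_2^{h'}$. Thus $\sigma$ is surjective with kernel $G\oplus Z$, where $Z=\langle\mathbf 1,c_1,\dots,c_{h'}\rangle^\perp$. This is the orthogonal complement of a nondegenerate subspace, so it is nondegenerate.
\end{proof}

\section{Proofs of main results}

\begin{lemma}\label{lem:vertices}
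Each $u'\in U'$ is good with probability at least $1/6$. Each $u\in U$ is matched but accepts no label with probability at most $10^{-3}\rho$.
\end{lemma}

\begin{proof}
Take an edge $e$ at $u'$. By \eqref{eq:scalar}, $g(v_e)\equiv4(1+\sqrt2)\lambda_e^2$ is a non-residue at the primes of $W_f$, and $g(v_e)\equiv\lambda_e^2$ is a residue at those of $W_b$. Each prime of $\Sigma_e$ has the same symbol at all primes of $W$. Hence $c^*=c_1+\dots+c_{h'}$ does not depend on $t$, and $\langle c^*,\mathbf 1\rangle=n_W=1$ in $\F_2$.

So $\mathbf 1$ and $c^*$ span a hyperbolic plane. The Gram matrix in the definition is invertible exactly when that of the projections of $c_1,\dots,c_{h'-1}$ to the complement of this plane is invertible. By Proposition \ref{prop:analytic}(3) we may treat these projections as independent and uniform. We have $h'\le3e^k/\delta$, so they are linearly independent with probability at least $1-2^{-20}$. A uniform vector has uniform pairings with any independent list of vectors. Their Gram matrix is therefore within $2^{-20}$ of a uniform alternating matrix. For odd $h'$, such a matrix is invertible with probability at least $\prod_{i\ge1}(1-2^{1-2i})>0.41$. This proves the first assertion, since $0.49\cdot0.41>0.2$.

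If $u$ is matched and $q_u(t)$ is squarefree, then $k\le h\le k+3/\delta$. In this range, $h-1$ uniform vectors of $\overline K$ fail to be independent with probability at most $2^{-20}$. They fail to span $\overline K/\langle\varepsilon_1,\dots,\varepsilon_\nu\rangle$, which has dimension $k-21$, with probability at most $2^{-20}$. If neither failure occurs, some subset of $\varepsilon_1,\dots,\varepsilon_\nu$ completes them to a basis. By Proposition \ref{prop:analytic}, the probability in question is at most $2^{-18}\rho+O(1/k)\le10^{-3}\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\in\Omega$, let $A$ be the set of matched vertices of $U$ which accept some label, and let $A'$ be the set of good vertices of $U'$. Let $\deg(u')$ be the degree of $u'$, and let $\deg^*(u')$ be the number of its matched neighbours. Proposition \ref{prop:analytic}(2) gives
\[
\EE\bigl(\deg^*(u')-\rho\deg(u')\bigr)^2\le2\rho\deg(u')+3\cdot10^{-5}\rho^2\deg(u')^2 .
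\]
Since $|U'|\le2|\cE|/r$ and $\rho r\ge k^{0.2}/3$, it follows that
\[
\sum_{u'}\EE\bigl|\deg^*(u')-\rho\deg(u')\bigr|\le\sqrt{2\rho|U'||\cE|}+0.006\,\rho|\cE|\le0.01\,\rho|\cE| .
\]
Together with Lemma \ref{lem:vertices}, this yields
\[
\EE\,e(A,A')\ge\bigl(\tfrac16-0.01-0.001\bigr)\rho|\cE|\ge0.15\,\rho|\cE| .
\]
Also $\EE\,j|A|\le1.01\rho|\cE|$ and $k^{-0.6}\le\rho$. The left side of \eqref{eq:dense} minus its right side therefore has mean at least $0.9\rho|\cE|$, and it never exceeds $20|\cE|$. So \eqref{eq:dense} holds with probability at least $0.04\rho$.

For such $t$, let $\iota(u)$ be a label accepted by $u\in A$. Lemma \ref{lem:labels} supplies an edge to which Proposition \ref{prop:edge} applies. By Proposition \ref{prop:criterion}, the curve $E'$ attached to $v_e$ has rank one, and so does the isogenous curve \eqref{eq:family}.

One edge $e$ serves for $\gg X^2(\log X)^{-N}$ values of $t$. The map $t\mapsto v_e$ is injective, and each $v_e$ gives a different primitive triple $(a,-b,c)$ of positive integers with $c\ll X^2$. Consecutive permitted values of $X$ have bounded ratio, and $k$ is an absolute constant. The theorem follows with $C=N+1$.
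\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The argument is of a standard kind, cf.\ \cite{Si}. By Silverman's specialization theorem, the map is injective for all but finitely many of the curves just constructed. Its image then has finite index. Each curve has multiplicative reduction at a prime of size $\gg X$, and its minimal discriminant is at most a fixed power of $X$. Its Szpiro ratio is therefore bounded. By Hindry and Silverman \cite{HS}, every rational point of infinite order then has canonical height $\gg\log X$. The generator of the image has height $\ll\log X$, and the torsion is bounded by Mazur's theorem. So the index is bounded.

Suppose that a prime $p$ divides the index. Then some rational point $R$ outside the image has $pR$ equal to the specialization of a section $P$, taken from a fixed set of representatives of $E_T(\Q(T))$ modulo $p$. The point $R$ lies on a component of $[p]^{-1}(P)$ of degree greater than one over the $T$-line, since the components of degree one are sections. Thus the parameter lies in a fixed thin subset of $\mathbb P^1(\Q)$. Such a set has $\ll X^{3/2}\log X$ points of height $\ll X$ \cite{Se}, and we discard them. Finally, replacing $b$ by $-b$ amounts to $T\mapsto-T$, which preserves $E_T$. The description of the group now follows from that of $E_T(\Q(T))$ in \cite{Na}.
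\end{proof}

\begin{remark}
For our triples, the Tate--Shafarevich group of $E'$ has no $2$-torsion, so the $2^\infty$-Selmer corank is one. Granting the $2$-converse theorem of the preprint \cite{OAI}, these curves have analytic rank one and finite Tate--Shafarevich group. Nothing above depends on that theorem.
\end{remark}

\begin{remark}
The exponent $C$ is very large, and the method does not give the expected positive proportion of triples. Nor does it apply to the subfamily of generic rank two found in \cite{Na}, whose discriminant has quartic factors. We used in an essential way that a quadratic form is preserved by a torus in $\mathrm{PGL}_2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AW} N.~Achenjang and K.~Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.
\bibitem{Al} K.~Alladi, \emph{Asymptotic estimates of sums involving the Moebius function}, J. Number Theory \textbf{14} (1982), 86--98.
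\bibitem{CP} J.~Caro and H.~Pasten, \emph{On the fibres of an elliptic surface where the rank does not jump}, Bull. Aust. Math. Soc. \textbf{108} (2023), 276--282.
\bibitem{CSS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov and P.~Swinnerton-Dyer, \emph{Hasse principle for pencils of curves of genus one whose Jacobians have rational $2$-division points}, Invent. Math. \textbf{134} (1998), 579--650.
\bibitem{FH} N.~Frantzikinakis and B.~Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. \textbf{30} (2017), 67--157.
\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.
\bibitem{GGPY} D.~A.~Goldston, S.~W.~Graham, J.~Pintz and C.~Y.~Y{\i}ld{\i}r{\i}m, \emph{Small gaps between almost primes, the parity problem, and some conjectures of Erd\H{o}s on consecutive integers}, Int. Math. Res. Not. (2011), 1439--1450.
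\bibitem{GS} B.~Green and M.~Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.
\bibitem{HB} D.~R.~Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika \textbf{31} (1984), 141--149.
\bibitem{HS} M.~Hindry and J.~H.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.
\bibitem{INK} F.~A.~Izadi, K.~Nabardi and F.~Khoshnam, \emph{On a family of elliptic curves with positive rank arising from Pythagorean triples}, arXiv:1012.5837.
\bibitem{KP} P.~Koymans and C.~Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.
\bibitem{KKL} N.~Kravitz, B.~Kuca and J.~Leng, \emph{Quantitative concatenation for polynomial box norms}, arXiv:2407.08636.
\bibitem{Le} J.~Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.
\bibitem{Mi} T.~Mitsui, \emph{Generalized prime number theorem}, Japan. J. Math. \textbf{26} (1956), 1--42.
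\bibitem{Na} B.~Naskr\k{e}cki, \emph{Mordell--Weil ranks of families of elliptic curves associated to Pythagorean triples}, Acta Arith. \textbf{160} (2013), 159--183.
\bibitem{OAI} OpenAI, \emph{A pointwise $2$-converse for elliptic curves with rational two-torsion}, preprint (2026), github.com/openai/math.
\bibitem{Se} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.
\bibitem{Si} J.~H.~Silverman, \emph{Divisibility of the specialization map for families of elliptic curves}, Amer. J. Math. \textbf{107} (1985), 555--565.
\bibitem{SV} K.~J.~Swanepoel and P.~Valtr, \emph{The unit distance problem on spheres}, Contemp. Math. \textbf{342} (2004), 273--279.
\bibitem{TT} T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.
\bibitem{Z1} D.~Zywina, \emph{An elliptic surface with infinitely many fibers for which the rank does not jump}, arXiv:2502.01026.
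\bibitem{Z2} D.~Zywina, \emph{On the infinitude of elliptic curves over a number field with prescribed small rank}, arXiv:2602.10865.
\end{thebibliography}
\end{document}
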